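\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Theorem*}{Theorem}

\newcommand\dfn{\bf}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\MNC{M_N(\CC)}
\newcommand\cp{\bullet}
\newcommand\der{\partial}
\newcommand\uu{{\mathfrak u}}
\newcommand\ttt{{\mathfrak t}}
\newcommand\wt{\widetilde}
\DeclareMathOperator\mdeg{mdeg}

\begin{document}
\pagestyle{plain}

\title{The Brauer loop scheme, three sites at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The {\dfn Brauer loop scheme} $E$ has a component $E_\pi$ for each link
  pattern $\pi$ on $N$ points. Knutson and Zinn-Justin proved that the
  multidegrees of these components are the entries of the ground state of
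  the {\em Brauer loop model}.

  We give a short proof of their theorem, for $N$ of either parity.
  Testing whether a few matrices with two nonzero entries lie on $E_\pi$,
  and computing one tangent space, shows that the multidegrees satisfy
  wheel conditions and gives their leading terms. A degree count then
  reduces all the exchange equations of the model to the case $N=3$.
  As a consequence, the degrees of the $E_\pi$ form the stationary
  distribution of the Markov process of de Gier and Nienhuis.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{The scheme $E$}

Fix an integer $N\geq 3$, put $n=\lfloor N/2\rfloor$, and place the indices
$1,\ldots,N$ around a circle. (For $N\leq 2$ the main theorem reads $1=1$.)
The {\dfn length} $\ell(i,j)\in\{0,\ldots,N-1\}$ of the matrix unit $e^{ij}$
is the residue of $j-i$ mod $N$. Following \cite{KZJ1}, define a bilinear
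product on $\MNC$ by
$$ e^{ij}\cp e^{kl}=
\begin{cases}
  e^{il} & \text{if $j=k$ and $\ell(i,j)+\ell(k,l)<N$,}\\
  0 & \text{otherwise.}
\end{cases} $$
Let $\uu$ be the space of matrices with zero diagonal. The
{\dfn Brauer loop scheme} is
$$ E:=\{M\in\uu : M\cp M=0\}. $$

A {\dfn link pattern} is an involution $\pi$ of $\{1,\ldots,N\}$ with $n$
two-element orbits, called its {\dfn chords}. The number of pairs of indices
that are not chords of $\pi$ is
$$ c_N:=\binom N2-n. $$
Write $s_i(M):=(M^2)_{ii}$, where $M^2$ always means the {\em ordinary}
square, and set
$$ E_\pi^\circ:=\big\{M\in E :\ s_i(M)=s_j(M)\iff j\in\{i,\pi(i)\}\big\},
   \qquad E_\pi:=\overline{E_\pi^\circ}. $$
The first thing to know about these sets is contained in theorem
\ref{thm:comp}.

\begin{Theorem*}
  Each $E_\pi$ is a generically reduced irreducible component of $E$,
  of codimension $c_N$ in $\uu$.
\end{Theorem*}

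Rothbach \cite{Ro} showed that $E$ has no further components. We will not
need this.

\subsection{The polynomials $\{\Psi_\pi\}$ of the loop model}

The symmetric group acts transitively on link patterns by conjugation.
Let $f_i$ be the action of the transposition $(i\ \,i+1)$, with indices mod
$N$. Let $e_i$ be the operator that makes $\{i,i+1\}$ a chord and joins
the former partners of $i$ and $i+1$ to each other. (If one of $i,i+1$ had no
partner, the partner of the other is left with none. If $\{i,i+1\}$ was
already a chord, nothing changes.) Extend both operators linearly, and put
$$ \check R_i(u):=\frac{2(1-u)+u(1-u)f_i+2u\,e_i}{(2-u)(1+u)}. $$
The coefficients of $1,f_i,e_i$ add up to $1$, and are positive for $0<u<1$.

Let $\tau_i$ exchange the variables $z_i$ and $z_{i+1}$. The
{\dfn exchange equations} for a vector $\Psi=\sum_\pi\Psi_\pi\,\pi$ with
entries in $\CC[z_1,\ldots,z_N]$ are
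\begin{equation}\label{eqn:exch}
  \tau_i\Psi=\check R_i(z_i-z_{i+1})\,\Psi,\qquad i=1,\ldots,N.
\end{equation}
With $u:=z_i-z_{i+1}$ and $\der_i:=u^{-1}(1-\tau_i)$, they can be rewritten as
\begin{equation}\label{eqn:exchd}
  (1+u)(2-u)\,\der_i\Psi=\big((1-u)(1-f_i)+2(1-e_i)\big)\Psi.
\end{equation}

Let $\pi_0$ be the link pattern with chords $\{i,i+n\}$, $1\leq i\leq n$.
The {\dfn ground state} $\Psi$ of the Brauer loop model is the solution of
(\ref{eqn:exch}) with coprime entries and $\Psi_{\pi_0}(0)=1$. Its uniqueness
is a Perron--Frobenius argument with a transfer matrix (lemma
\ref{lem:unique}), and its existence will come out of our proof. This is the
vector studied by Di Francesco and Zinn-Justin \cite[theorem 1]{DFZJ}.
In \cite{KZJ1} it is pinned down by the value of $\Psi_{\pi_0}$ together with
a recursion, and we recover both in theorem \ref{thm:main}.

\subsection{Multidegrees}\label{ssec:mdeg}

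Let $T$ be the product of the scaling circle and the torus of diagonal
matrices, the latter acting by conjugation. It preserves each $E_\pi$,
and acts on $e^{ij}$ with weight
$$ w_{ij}:=A+z_i-z_j. $$
The {\dfn multidegree} $\mdeg X$ of a $T$-invariant subvariety
$X\subseteq\uu$ is its class in $H^*_T(\uu)=\ZZ[A,z_1,\ldots,z_N]$.
We use two standard facts about it \cite{Br,MS}.
\begin{enumerate}
\item[1.] It is homogeneous of degree $\operatorname{codim}X$, and its value
  at $A=1$, $z=0$ is $\deg X$. For a coordinate subspace it is the product
  of the weights of the vanishing coordinates.
\item[2.] For $m\in\uu$, let $\ttt_m$ be the Lie algebra of the stabilizer
  of $m$ in $T$, so $\ttt_m$ is cut out by the $w_{ij}$ with $m_{ij}\neq0$.
  If $m\notin X$, then $\mdeg X$ vanishes on $\ttt_m$. If $m$ is a smooth
  point of $X$, then the restriction of $\mdeg X$ to $\ttt_m$ is the product
  of the weights on the normal space to $X$ at $m$.
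\end{enumerate}
(The reason for the second is that the stabilizer fixes the segment from $0$
to $m$, so the class can be evaluated at $m$ just as well as at $0$.)

The goal of this paper is the main result of \cite{KZJ1}, which is our
theorem \ref{thm:main}:

\begin{Theorem*}
  $\mdeg E_\pi|_{A=1}=\Psi_\pi$ for every link pattern $\pi$.
\end{Theorem*}

\noindent{\it Example}: For $N=3$ the equations of $E$ are
$M_{12}M_{23}=M_{23}M_{31}=M_{31}M_{12}=0$. So $E$ is a union of three
coordinate subspaces, with multidegrees $w_{23}w_{31}$, $w_{31}w_{12}$,
$w_{12}w_{23}$.
\smallskip

The idea of the proof is that this example controls the general case.
For any $N$, near a locus where $A=0$ and three of the $z$'s coincide,
the vector of multidegrees looks to second order like the one for $N=3$.
So the error in an exchange equation vanishes there to unusually high order,
and its degree is too small to allow that unless it is zero.

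\subsection{Earlier work and acknowledgments}

De Gier and Nienhuis \cite{dGN} observed the theorem at $z=0$ for certain
$\pi$, and \cite{DFZJ} proposed the polynomial version for those $\pi$.
The proof in \cite{KZJ1} constructs the $E_\pi$ from Melnikov's classification
of Borel orbits \cite{M}. It then sweeps $E_\pi$ out under a Levi subgroup,
cuts the result with a hypersurface, and identifies the components of the
intersection. This yields the entries of (\ref{eqn:exch}) with
$\pi(i)\neq i+1$. The existence of a solution to the whole system with the
right $\pi_0$ entry is imported from \cite[theorem 2]{DFZJ}, a separate
computation carried out for $N$ even. The sequel \cite{KZJ2} obtains the
remaining entries from further geometry (for a larger torus, which we do not
consider), and \cite{PZJ} extends the sweeping method to type $\hat{\rm C}$.
For the related lower-upper varieties there are now also proofs by
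pipe dreams \cite{KZJ3}. The proof below needs no orbit classification, no
sweeping or cutting, and no result of these papers.

It does borrow ideas. The algebraic work closest to ours is Pasquier's
\cite{Pa}. Building on \cite{FJMM} and on the Pfaffian state of \cite{MR},
he describes the span of the $\Psi_\pi$ by wheel conditions, and finds the
minimal degree by specializing two variables, much as in the first half of our
lemma \ref{lem:degree}. His verification of the $e_i$ equation adapts the
computation in \cite{DFZJ}. The leading terms $P_\pi$ below are those of
\cite[lemma 2]{DFZJ}. Computing a class from fact 2 is the method of
restriction equations \cite{FR}, and wheel conditions have been deduced from
torus-fixed points in other settings \cite{Zh,Gu}. The ring in section
\ref{sec:model}, the statement of theorem \ref{thm:comp}, the sign change in
its proof, and proposition \ref{prop:pizero} come from \cite{KZJ1}.
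What we believe to be new is the reduction of the exchange equations
to three sites, and the proof of the main theorem that results.

Section 2 finds a normal form for points of $E$, and section 3 uses it to
describe $E_\pi$. Section 4 proves the main theorem.

\section{A model of $(\MNC,\cp)$}\label{sec:model}

Let $R$ be the ring of $N\times N$ matrices over $\CC[[t]]$ that are upper
triangular at $t=0$. For $X\in\MNC$, let $\wt X\in R$ be obtained by
multiplying the strict lower triangle of $X$ by $t$. The $\wt{e^{ij}}$ are
a $\CC[[t]]$-basis of $R$, and one checks on this basis that
\begin{equation}\label{eqn:lift}
  \wt X\,\wt Y=\wt{X\cp Y}+t\,\wt Z,\qquad\text{where } Z=XY-X\cp Y.
\end{equation}
So $(\MNC,\cp)\cong R/tR$ is an associative algebra. Taking the diagonal
is a homomorphism from it onto $\CC^N$, whose kernel $\uu$ is nilpotent.
Hence $U:=1+\uu$ is a group, and it acts on $E$ by $\cp$-conjugation.
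Products with diagonal matrices are the same for $\cp$ as for ordinary
multiplication.

\begin{Lemma}\label{lem:normal}
  The functions $s_i$ on $E$ are constant on $U$-orbits. Every $M\in E$ has
  a $U$-conjugate whose $(i,j)$ entry is zero whenever $s_i(M)\neq s_j(M)$.
\end{Lemma}

\begin{proof}
  Put $S=M^2$. By (\ref{eqn:lift}), $\wt M^2=t\wt S$.
  Let $M'$ be the conjugate of $M$ by $g\in U$, and $S'=M'^2$. Then
  $\wt g\,\wt M\,\wt g^{-1}=\wt{M'}+tX$ for some $X\in R$.
  Squaring and dividing by $t$ gives
  $$ \wt g\,\wt S\,\wt g^{-1}=\wt{S'}+\wt{M'}X+X\wt{M'}+tX^2. $$
  At $t=0$ all these matrices are upper triangular, and $\wt{M'}$ is strictly
  so. Thus $S$ and $S'$ have the same diagonal.

  Since $\wt M$ commutes with $t\wt S$, we have $M\cp S=S\cp M$.
  Work in the algebra $(\MNC,\cp)$. There $\prod_i(S-s_i)$ lies in $\uu$, so
  is nilpotent. Hence $S$ has spectral idempotents $p_\lambda$, one for each
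  value $\lambda$ of the $s_i$. They are polynomials in $S$, so they
  commute with $M$, and the diagonal of $p_\lambda$ is
  $q_\lambda:=\sum_{s_i=\lambda}e^{ii}$. Then
  $g:=\sum_\lambda q_\lambda\cp p_\lambda$ lies in $U$ and satisfies
  $g\cp p_\lambda=q_\lambda\cp g$. So the conjugate of $M$ by $g$
  commutes with every $q_\lambda$, as required.
\end{proof}

\section{The components $\{E_\pi\}$}

Let $V_\pi$ be the span of the $e^{i\,\pi(i)}$ with $\pi(i)\neq i$.
Then $V_\pi\cp V_\pi=0$. For $m\in V_\pi$ the matrix $m^2$ is diagonal, with
$s_i(m)=m_{i\,\pi(i)}m_{\pi(i)\,i}$. So $V_\pi^\circ:=V_\pi\cap E_\pi^\circ$
is open and dense in $V_\pi$.

For distinct orbits $C,C'$ of $\pi$, let $\uu_{CC'}$ be the span of the
$e^{ab}$ with $a\in C$, $b\in C'$. Its dimension $|C||C'|$ is $2$ or $4$, and
$$ \uu=V_\pi\oplus\bigoplus_{C\neq C'}\uu_{CC'}. $$

\begin{Theorem}\label{thm:comp}
  We have $E_\pi^\circ=U\cdot V_\pi^\circ$, and $E_\pi$ is irreducible of
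  codimension $c_N$. Near any $m\in V_\pi^\circ$ the scheme $E$ is smooth and
  equal to $E_\pi$. The normal space at $m$ is the direct sum, over ordered
  pairs $C\neq C'$, of a quotient of $\uu_{CC'}$ of dimension
  $\frac12|C||C'|$.
\end{Theorem}

\begin{proof}
  The first statement is lemma \ref{lem:normal}, and irreducibility follows.

  Put $\delta_\pm X:=m\cp X\pm X\cp m$. The Zariski tangent space $T_mE$
  is the kernel of $\delta_+$ on $\uu$. Both operators kill $V_\pi$ and
  preserve each $\uu_{CC'}$. We claim that on $\uu_{CC'}$,
  $$ \ker\delta_+=\operatorname{im}\delta_-. $$
  One inclusion holds because $m\cp m=0$ gives $\delta_+\delta_-=0$.
  For the other, let $\delta_+X=0$. By (\ref{eqn:lift}),
  $\wt m\wt X+\wt X\wt m=t\wt Y$ with $Y=mX+Xm\in\uu_{CC'}$.
  Take the commutator of $\wt m$ with each side. The left side gives
  $\wt m^2\wt X-\wt X\wt m^2=t(s_C-s_{C'})\wt X$, where $s_C\neq s_{C'}$
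  are the values of $s_i(m)$ on the two orbits. Dividing by $t$ and reducing
  mod $tR$, we get $(s_C-s_{C'})X=\delta_-Y$. This proves the claim.

  Let $\epsilon$ be a diagonal matrix of signs, opposite at the two ends of
  each chord. It anticommutes with $m$, so
  $\delta_+(X\epsilon)=(\delta_-X)\epsilon$. Thus $\delta_+$ and $\delta_-$
  have the same rank on $\uu_{CC'}$, and by the claim this rank is
  $\frac12|C||C'|$. These ranks add up to the number $c_N$ of non-chords.

  By the claim again, $T_mE$ is contained in $V_\pi+\delta_-(\uu)$, which
  is the image of the differential at $(1,m)$ of the action map
  $U\times V_\pi\to E_\pi$. Therefore
  $$ \dim T_mE\leq\dim E_\pi\leq\dim_mE\leq\dim T_mE. $$
  So $E$ is smooth at $m$ and agrees with $E_\pi$ nearby.
\end{proof}

\begin{Proposition}\label{prop:pizero}
  The component $E_{\pi_0}$ is a coordinate subspace, and
  $$ \mdeg E_{\pi_0}
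     =\prod_{\substack{0<\ell(i,j)\leq n\\ j\neq\pi_0(i)}}w_{ij}. $$
\end{Proposition}

\begin{proof}
  Let $Z$ be spanned by $V_{\pi_0}$ and the matrix units of length greater
  than $n$. Every matrix unit in $Z$ has length at least $n$, and
  $V_{\pi_0}\cp V_{\pi_0}=0$, so $Z\cp Z=0$ and $Z\subseteq E$. For each
  non-chord $\{a,b\}$, exactly one of $e^{ab},e^{ba}$ lies in $Z$, so $Z$ has
  codimension $c_N$. As $Z$ contains $V_{\pi_0}^\circ$, theorem
  \ref{thm:comp} gives $Z=E_{\pi_0}$.
\end{proof}

\section{From multidegrees to the exchange equations}

Write $\Phi_\pi:=\mdeg E_\pi$, a homogeneous polynomial of degree $c_N$,
and $\Phi:=\sum_\pi\Phi_\pi\,\pi$.

\subsection{Two properties of the multidegrees}

A {\dfn wheel} is a subspace $\{w_{ij}=w_{jk}=0\}$, where $i,j,k$ are
distinct and occur in this order around the circle. A
{\dfn wheel polynomial} is an element of $\CC[A,z_1,\ldots,z_N]$ that vanishes
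on every wheel. Also define
$$ P_\pi:=\prod_{\{C,C'\}}\Big((-1)^{|C||C'|/2}
   \prod_{a\in C,\ b\in C'}(z_a-z_b)\Big), $$
the outer product being over unordered pairs of distinct orbits of $\pi$.
Since $|C||C'|$ is even, it does not matter which orbit is called $C$.
The definition makes no reference to the order of the indices, so the vector
$P:=\sum_\pi P_\pi\,\pi$ is symmetric in the following sense:
\begin{equation}\label{eqn:sym}
  \text{exchanging $z_a$ and $z_b$ in $P$ gives $(a\,b)\cdot P$,}
\end{equation}
where the transposition $(a\,b)$ acts on link patterns.

\begin{Proposition}\label{prop:two}
  Each $\Phi_\pi$ is a wheel polynomial, and $\Phi_\pi|_{A=0}=P_\pi$.
\end{Proposition}

\begin{proof}
  We apply fact 2 of section \ref{ssec:mdeg} to three kinds of points $m$.

  If $i,j,k$ are distinct and in cyclic order, then $m=e^{ij}+e^{jk}$ has
  $m\cp m=e^{ik}\neq0$. So $m\notin E_\pi$, and $\Phi_\pi$ vanishes on
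  the wheel $\ttt_m$.

  If $\{a,b\}$ is not a chord, take $m=e^{ab}+e^{ba}$. We may assume
  $\pi(a)\neq a$. Then $s_a(m)=1$ and $s_{\pi(a)}(m)=0$, so $m\notin E_\pi$,
  and $\Phi_\pi$ vanishes on $\ttt_m=\{A=0,\ z_a=z_b\}$. Thus
  $\Phi_\pi|_{A=0}$ is divisible by all $c_N$ linear factors of $P_\pi$,
  and is a constant multiple of $P_\pi$.

  To find the constant, take $m$ generic in $V_\pi$. On $\ttt_m$ we have
  $A=0$, and $z_i$ takes a single value $z_C$ on each orbit $C$.
  All weights of $\uu_{CC'}$ become $z_C-z_{C'}$. By theorem \ref{thm:comp},
  $\Phi_\pi$ restricts to $\prod_{C\neq C'}(z_C-z_{C'})^{|C||C'|/2}$.
  This is nonzero, and is also the restriction of $P_\pi$.
\end{proof}

The rest of the proof of the exchange equations uses nothing about $\Phi$
beyond this proposition and its degree.

\subsection{Polynomials vanishing on triple diagonals}

For distinct $a,b,c$, let $D_{abc}$ be the ideal $(z_a-z_c,\,z_b-z_c)$.
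We use freely that the order of vanishing along a linear subspace is additive
on products.

\begin{Lemma}\label{lem:degree}
  Let $F$ be a nonzero polynomial in $z_1,\ldots,z_N$, and possibly other
  variables, that lies in every $D_{abc}^2$. Then $\deg F\geq c_N$.
  Suppose moreover that there are $i\neq j$ such that $F\in D_{ijk}^3$ for
  all $k\neq i,j$. Then $\deg F>c_N$.
\end{Lemma}

\begin{proof}
  We use induction on $N$. The first claim is trivial in sizes $1$ and $2$,
  where $c_1=c_2=0$. For $N\geq3$ we have $c_N=c_{N-2}+2N-4$.
  For the first claim choose $i\neq j$ arbitrarily.
  There are $2N-3$ pairs $\{a,b\}$ that meet $\{i,j\}$.

  Suppose $F$ is divisible by $z_a-z_b$ for all these pairs. The quotient
  by their product satisfies the first hypothesis in the $N-2$ variables
  $z_k$, $k\neq i,j$. So $\deg F\geq 2N-3+c_{N-2}>c_N$.

  Otherwise $F':=F|_{z_b=z_a}$ is nonzero for one of these pairs. It is
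  divisible by $\prod_{c\neq a,b}(z_a-z_c)^2$, and the quotient satisfies the
  first hypothesis in the $N-2$ variables $z_c$, $c\neq a,b$. So
  $\deg F\geq 2N-4+c_{N-2}=c_N$. Under the second hypothesis, choose
  $c\neq a,b$ with $\{i,j\}\subseteq\{a,b,c\}$. Then $(z_a-z_c)^3$ divides
  $F'$, and the same count gives one more.
\end{proof}

For distinct $i,j,k$ in cyclic order, abbreviate
$$ x=w_{ij},\qquad y=w_{jk},\qquad v=w_{ki}. $$
These linear forms are independent, and generate the ideal
$I_{ijk}:=(A)+D_{ijk}$, which depends only on the set $\{i,j,k\}$.
The three wheels on this set are the loci where two of $x,y,v$ vanish.
So every wheel polynomial lies in
\begin{equation}\label{eqn:axes}
  (x,y)\cap(y,v)\cap(v,x)=(yv,\ vx,\ xy)\ \subseteq\ I_{ijk}^2.
\end{equation}

\begin{Lemma}\label{lem:zero}
  Let $H$ be a homogeneous wheel polynomial of degree $c_N+1$, divisible by
  $A$. If there are $i\neq j$ such that $H\in I_{ijk}^4$ for all $k\neq i,j$,
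  then $H=0$.
\end{Lemma}

\begin{proof}
  If not, write $H=A^pG$ with $p\geq1$ and $F:=G|_{A=0}\neq0$. No wheel lies
  in $\{A=0\}$, so $G$ is a wheel polynomial. By (\ref{eqn:axes}), $F$ lies in
  every $D_{abc}^2$. The first part of lemma \ref{lem:degree} now forces
  $p=1$. But then $\deg F=c_N$ and $F\in D_{ijk}^3$ for all $k\neq i,j$,
  contradicting the second part.
\end{proof}

\subsection{The application to $\{\Phi_\pi\}$}

Fix $i$, and put $j=i+1$ and $u=z_i-z_j$. The homogeneous form of
(\ref{eqn:exchd}) says that $\Phi$ is killed by
$$ L:=(A+u)(2A-u)\,\der_i-(A-u)(1-f_i)-2A(1-e_i). $$

\begin{Proposition}\label{prop:exch}
  $L\Phi=0$.
\end{Proposition}

\begin{proof}
  The entries of $L\Phi$ are homogeneous of degree $c_N+1$. We verify the
  three other hypotheses of lemma \ref{lem:zero}. Note that for every
  $k\neq i,j$ the triple $i,j,k$ is in cyclic order, and in the notation above
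  $$ A+u=x,\qquad 2A-u=y+v. $$

  {\em The entries are divisible by $A$.} At $A=0$, $L\Phi$ becomes
  $-u(1-\tau_i)P+u(1-f_i)P$, which is zero by (\ref{eqn:sym}).

  {\em The entries are wheel polynomials.} Only the term
  $(A+u)(2A-u)\der_i\Phi$ is in question. On a wheel involving both $i$
  and $j$, the prefactor $x(y+v)$ vanishes. The other wheels are permuted by
  $\tau_i$, because $i$ and $j$ are neighbors on the circle, and none of them
  lies in $\{u=0\}$. So $\der_i\Phi$ vanishes on them.

  {\em The entries lie in $I^4$, where $I=I_{ijk}$ for any $k\neq i,j$.}
  By (\ref{eqn:axes}) we can write
  $$ \Phi\equiv Q:=yv\,\alpha+vx\,\beta+xy\,\gamma \pmod{I^3}, $$
  where $\alpha,\beta,\gamma$ are vectors whose entries are polynomials not
  involving $A,z_i,z_j$. Since $\der_i(I^3)\subseteq I^2$ and $A,u\in I$,
  the operator $L$ takes $I^3$ into $I^4$. So it suffices to show $LQ=0$.

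  First we find how $e_i$ and $f_i$ act on $\alpha,\beta,\gamma$, by setting
  $A=0$. Then $x,y,v$ become $z_i-z_j$, $z_j-z_k$, $z_k-z_i$, and
  $yv,vx,xy$ become a basis of the free module $D_{ijk}^2/D_{ijk}^3$ over
  $\CC[z]/D_{ijk}$. In this basis $P$ has coordinates $\alpha,\beta,\gamma$.
  Exchanging $z_i,z_j$ fixes $yv$ and swaps $vx$ with $xy$. Exchanging
  $z_i,z_k$ fixes $xy$ and swaps $yv$ with $vx$. So (\ref{eqn:sym}) gives
  $$ f_i\alpha=\alpha,\qquad f_i\beta=\gamma,\qquad f_i\gamma=\beta,\qquad
     (i\,k)\cdot\beta=\alpha. $$
  If $\{i,j\}$ is not a chord of $\pi$, then $x$ divides $P_\pi$, so
  $\alpha_\pi=0$. Likewise $\beta_\pi=0$ unless $\{j,k\}$ is a chord.
  Now $e_i$ fixes the patterns with chord $\{i,j\}$, acts as $(i\,k)$ on those
  with chord $\{j,k\}$, and satisfies $e_if_i=e_i$. Hence
  $$ e_i\alpha=e_i\beta=e_i\gamma=\alpha. $$

  What remains is the computation for $N=3$, with $A$ restored. From
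  $\tau_ix=A-u$, $\tau_iy=y+u$, $\tau_iv=v+u$ and the relations just found,
  \begin{align*}
    \der_iQ&=-2A\,\alpha+(2v-A+u)\,\beta+(2y-A+u)\,\gamma,\\
    (1-f_i)Q&=x(v-y)(\beta-\gamma),\\
    (1-e_i)Q&=x\big(v\beta+y\gamma-(y+v)\alpha\big).
  \end{align*}
  Substituting these into $L$, the terms in $\alpha$ cancel and we are left
  with
  $$ LQ=2x\,(y+v-2A+u)\,(v\beta+y\gamma)=0. $$
  Lemma \ref{lem:zero} now gives $L\Phi=0$.
\end{proof}

It remains to see that there is no other solution.

\begin{Lemma}\label{lem:unique}
  Any two nonzero polynomial solutions of (\ref{eqn:exch}) are proportional
  over $\CC(z_1,\ldots,z_N)$.
\end{Lemma}

\begin{proof}
  Use (\ref{eqn:exch}) to move the variable $z_1$ around the circle of
  arguments of $\Psi$, one place at a time. Each full turn shifts the other
  $N-1$ variables cyclically, so after $N-1$ turns every variable is back in
  its place. Thus every solution is fixed by one and the same
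  {\dfn transfer matrix}, a product of operators $\check R_i(z_1-z_k)$ in which
  each $i$ occurs. On the Zariski dense set where $0<z_1-z_k<1$ for all
  $k\neq1$, this matrix is stochastic. It is also irreducible there, since its
  expansion contains every $f_i$ with a positive coefficient. By the
  Perron--Frobenius theorem, its fixed space is a line.
\end{proof}

\begin{Theorem}\label{thm:main}
  For every link pattern $\pi$,
  $$ \mdeg E_\pi|_{A=1}=\Psi_\pi. $$
  These polynomials satisfy the two conditions used in \cite{KZJ1} to
  characterize $\Psi$: the entry $\Psi_{\pi_0}$ is the product in proposition
  \ref{prop:pizero} at $A=1$, and for $\pi(i)\neq i+1$ and $u=z_i-z_{i+1}$,
  \begin{equation}\label{eqn:rec}
    \Psi_\pi+\Psi_{f_i\cdot\pi}
    =-\frac{2-u}{1-u}\ \der_i\big((1-u)\Psi_\pi\big).
  \end{equation}
\end{Theorem}

\begin{proof}
  By proposition \ref{prop:exch}, $\Phi|_{A=1}$ solves the exchange equations.
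  The top-degree parts of its entries are the $P_\pi$. These have no common
  factor, since every pair of indices is a chord of some $\pi$. So the entries
  are coprime. By proposition \ref{prop:pizero}, the $\pi_0$ entry is $1$ at
  $z=0$. By lemma \ref{lem:unique}, only one solution has these two
  properties, so $\Phi|_{A=1}=\Psi$.

  If $\pi(i)\neq i+1$, the $\pi$ entry of $e_i\Psi$ is zero, and the $\pi$
  entry of (\ref{eqn:exchd}) reads
  $$ (1+u)(2-u)\,\der_i\Psi_\pi=(3-u)\Psi_\pi-(1-u)\Psi_{f_i\cdot\pi}. $$
  This is (\ref{eqn:rec}), because
  $\der_i((1-u)\Psi_\pi)=(1+u)\der_i\Psi_\pi-2\Psi_\pi$.
\end{proof}

The statement that started the subject follows directly.

\begin{Corollary}
  Consider the Markov process of \cite{dGN} on link patterns, with transition
  matrix $\frac1{3N}\sum_{i=1}^N(2e_i+f_i)$. Its stationary distribution,
  scaled so that the smallest entry is $1$, is $(\deg E_\pi)_\pi$.
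\end{Corollary}

\begin{proof}
  At $z=0$, equation (\ref{eqn:exchd}) reads
  $$ 2\Big(\frac{\partial\Psi}{\partial z_i}
     -\frac{\partial\Psi}{\partial z_{i+1}}\Big)(0)=(3-2e_i-f_i)\Psi(0). $$
  The left sides add up to zero, so $\Psi(0)$ is stationary for this
  irreducible process. Its entries are the positive integers $\deg E_\pi$,
  and $\deg E_{\pi_0}=1$.
\end{proof}

\end{document}
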